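# A checksum proof of the Chen–Shao bucketing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shao determined the optimal $(1,2)$-sensitive bucketing function for the edit distance. We give a proof of a few lines that needs no classification of the possible buckets and no double counting. The bound on the total number of buckets follows from the bound for a single word by summing over the words of checksum zero. We also give a short proof of their second theorem, on $(3,5)$-sensitivity, and extend it to $(2r-1,2r+1)$-sensitivity for every $r\ge1$.

## 1. Statements and previous work

Fix $n\ge1$ and an alphabet $\Sigma$ of size $q\ge2$. Let $d$ be the edit (Levenshtein) distance. A *bucketing function* $f$ assigns to each word $s\in\Sigma^n$ a subset $f(s)$ of a set $B$ of buckets. It is *$(d_1,d_2)$-sensitive* if, for all $s,t\in\Sigma^n$,

$$
d(s,t)\le d_1\ \Rightarrow\ f(s)\cap f(t)\ne\varnothing,
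\qquad
d(s,t)\ge d_2\ \Rightarrow\ f(s)\cap f(t)=\varnothing .
$$

The main theorem of Chen and Shao [1, Theorem 1] is the following.

**Theorem 1.** *There is a $(1,2)$-sensitive bucketing function with $|B|=nq^{n-1}$ and $|f(s)|=n$ for every $s$. Every $(1,2)$-sensitive bucketing function has $|B|\ge nq^{n-1}$ and $|f(s)|\ge n$ for every $s$.*

Their second theorem uses words as buckets. For $B\subseteq\Sigma^n$, put

$$f_B^r(s)=\{v\in B: d(s,v)\le r\}.$$

Call $B$ *$(1,1)$-guaranteed* if $f_B^1(s)\cap f_B^1(t)\neq\varnothing$ whenever $d(s,t)\le1$. Theorem 2 of [1] is the case $r=2$ of the next statement.

**Theorem 2.** *If $B$ is $(1,1)$-guaranteed, then $f_B^r$ is $(2r-1,2r+1)$-sensitive for every integer $r\ge1$.*

### Previous proofs

Chen and Shao prove Theorem 1 with five lemmas and an enumeration algorithm. Call the set of $q$ words obtained by varying one position of a word a *line*. To bound $|B|$, they show that the words in any bucket lie on a line, and then count word–bucket incidences in two ways.

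The value $nq^{n-1}$ was known earlier in another language. By the classical correspondence between intersection representations and clique covers [2], it is the edge clique cover number of the Hamming graph $H(n,q)$. Park and Sano [3] computed this number. Their proof also rests on the fact that the maximal cliques are the lines, followed by a count. These two proofs are the simplest I know of.

For a general $(1,1)$-guaranteed set and $r\ge3$, Chen and Shao prove $(r,2r+1)$-sensitivity [1, Lemma 8]. They obtain $(2r-1,2r+1)$-sensitivity for all $r$ only when $B=\Sigma^n$ [1, Lemma 6].

### What is new

1. **A simpler proof of Theorem 1.** The structural step of both earlier proofs is removed. We never determine which words can form a bucket, or even how large a bucket can be. The lower bounds only use two explicit sets of words at pairwise distance at least 2.
2. **Theorem 2 for all $r$.** One argument replaces Lemmas 7 and 8 and Theorem 2 of [1]. For $r\ge3$ it raises their guarantee from $r$ to $2r-1$, which is best possible.
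3. **No recursion for the optimal guaranteed sets.** The checksum used for Theorem 1 also replaces the recursive construction and the inductions of [1, Section 4.3] by one formula.

Several ingredients are borrowed. The optimal buckets are the lines, as in [1] and [3], and the argument for $|f(s)|\ge n$ is that of [1]. The checksum-zero words form the classical single parity-check code. Bounding a clique cover by an independent set is standard (see, for example, [4]); the point here is that counting $n$ buckets for each word of this code gives the exact answer. Section 3 uses two devices from [1]: pairing insertions with deletions, and changing a letter that is about to be edited. No result of [1]–[4] is assumed.

## 2. Proof of Theorem 1

Identify $\Sigma$ with the integers modulo $q$, and let $e_i$ be the $i$-th unit vector. A single insertion or deletion changes the length, so for $s,t\in\Sigma^n$,

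$$
d(s,t)\le1\iff s\text{ and }t\text{ differ in at most one position.}\tag{$*$}
$$

**Construction.** Let $B=\{1,\dots,n\}\times\Sigma^{n-1}$ and

$$
f(s)=\{(i,\ s\text{ with its }i\text{-th letter removed}) : 1\le i\le n\}.
$$

Then $|B|=nq^{n-1}$ and $|f(s)|=n$. Two words share a bucket exactly when they agree outside some position, so $f$ is $(1,2)$-sensitive by $(*)$.

**Lower bounds.** Let $f$ be any $(1,2)$-sensitive function.

The words $s+e_1,\dots,s+e_n$ differ from $s$ in one position and from each other in two. So $f(s)$ meets each of the $n$ pairwise disjoint sets $f(s+e_i)$, and $|f(s)|\ge n$.

Let $C$ be the set of the $q^{n-1}$ words whose letters sum to $0$ modulo $q$. Changing one letter changes the sum, so the sets $f(c)$ for $c\in C$ are pairwise disjoint by $(*)$. Hence

$$
|B|\ \ge\ \sum_{c\in C}|f(c)|\ \ge\ nq^{n-1}.\qquad\blacksquare
$$

This completes the proof of the main theorem. The remaining sections treat the other bucketing functions of [1].

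## 3. Proof of Theorem 2

We use the usual description of edit distance by alignments [5]. An *alignment* writes $s$ above $t$ with gaps inserted, so that the rows have equal length and no column has two gaps. An *edit* is a column whose entries differ; it is an insertion, a deletion or a substitution. The distance $d(s,t)$ is the least number of edits in an alignment. Any subset of the edits can be *performed* by copying their bottom entries to the top row and discarding columns with two gaps.

**Lemma A (repair).** *Let $B$ be $(1,1)$-guaranteed. For every $x\in\Sigma^n$ and every position $i$, some $v\in B$ agrees with $x$ outside position $i$.*

*Proof.* Take $v\in B$ within distance 1 of both $x$ and $x+e_i$. It differs at position $i$ from at least one of these two words. By $(*)$ it agrees with that word, and hence with $x$, everywhere else. ∎

**Lemma B (splitting).** *Let $s,t\in\Sigma^n$ satisfy $d(s,t)\le a+b$, where $a,b\ge0$ are integers, at least one of them even. Then some $x\in\Sigma^n$ has $d(s,x)\le a$ and $d(x,t)\le b$.*

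*Proof.* By symmetry, assume that $a$ is even. If $d(s,t)\le a$, take $x=t$. Otherwise take an optimal alignment. It has as many insertions as deletions, since $s$ and $t$ have equal length. Pair the insertions with the deletions, and pair the substitutions with each other, leaving at most one edit unpaired. There are at least $a/2$ pairs, and each preserves length. Perform $a/2$ of them to obtain $x$. The remaining $d(s,t)-a\le b$ edits turn $x$ into $t$. ∎

*Proof of Theorem 2.* Words that share a bucket of $f_B^r$ are within distance $2r$, by the triangle inequality.

Now let $d(s,t)\le 2r-1$. One of $r-1$ and $r$ is even, so Lemma B gives $x\in\Sigma^n$ with

$$d(s,x)\le r-1,\qquad d(x,t)\le r.$$

We claim that some letter $x_i$ can be changed arbitrarily while the word stays within distance $r$ of $t$. If $x=t$, any letter will do, because $r\ge1$. If $x\ne t$, then $x$ is not a subsequence of $t$, so an optimal alignment deletes or substitutes some letter $x_i$. Its column is already an edit, so changing that letter adds no cost. This proves the claim.

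By Lemma A, we can choose the value of this letter to obtain a word $v\in B$. Then $d(v,t)\le r$ and $d(s,v)\le d(s,x)+1\le r$. Thus $v\in f_B^r(s)\cap f_B^r(t)$. ∎

Lemma B with $a=b=r$ also shows that $f^r_{\Sigma^n}$ is $(2r,2r+1)$-sensitive for even $r$. This is the ungapped case of [1, Lemma 6].

## 4. Optimal guaranteed sets

Write $\sigma(s)=s_1+\dots+s_n \pmod q$. The $q$ sets $C_a=\{s\in\Sigma^n:\sigma(s)=a\}$ partition $\Sigma^n$, and each has $q^{n-1}$ elements. The following recovers the optimality results of [1, Lemmas 9–11].

**Proposition 3.** *Every $(1,1)$-guaranteed set $B$ satisfies*

$$
|B|\ge q^{n-1},\qquad
|f_B^1(s)|\ge
\begin{cases}1&\text{if }s\in B,\\ n&\text{if }s\notin B.\end{cases}
$$

*Each $C_a$ is $(1,1)$-guaranteed and attains all these bounds.*

*Proof.* By Lemma A with $i=n$, every word of length $n-1$ is a prefix of a word in $B$. So $|B|\ge q^{n-1}$. If $s\in B$, then $s\in f^1_B(s)$. If $s\notin B$, Lemma A gives, for each $i$, a word of $B$ that differs from $s$ exactly at position $i$. These are $n$ distinct elements of $f_B^1(s)$.

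The unique word of $C_a$ that agrees with $s$ outside position $i$ is $s+(a-\sigma(s))e_i$. Two words that agree outside position $i$ share this word as a bucket, so $C_a$ is $(1,1)$-guaranteed. Moreover, by $(*)$,

$$
f^1_{C_a}(s)=\{\,s+(a-\sigma(s))e_i : 1\le i\le n\,\}.
$$

This set has one element if $\sigma(s)=a$, and $n$ elements otherwise. ∎

Together with Theorem 2, this gives a $(2r-1,2r+1)$-sensitive function with $q^{n-1}$ buckets for every $r\ge1$. For $r\ge3$, the construction proved to have this guarantee in [1] uses $q^n$ buckets.

**Sharpness of Theorem 2.** For every $q\ge2$, $r\ge1$ and $n\ge2r$, the value $2r-1$ cannot be replaced by $2r$. Take $s=0^n$ and $t=1^{2r}0^{n-2r}$, so that $d(s,t)\le2r$. A word within distance $r$ of $s$ has at most $r$ nonzero letters. A word within distance $r$ of $t$ has at least $r$ ones. A word within distance $r$ of both therefore has checksum $r \bmod q$. Hence $f_B^r(s)\cap f_B^r(t)=\varnothing$ for the $(1,1)$-guaranteed set $B=C_{r+1}$, with the index read modulo $q$.
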